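\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tq}{\tilde q}

\title[One spectrum determines a generic potential]{One spectrum determines a generic smooth potential on a generic quantum graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, under explicit generic conditions on the edge lengths and the coupling, one spectrum of a quantum graph determines a residual set of smooth potentials among all smooth potentials. The eigenvalues need only be known up to rapidly decreasing errors. The condition on the coupling holds almost everywhere on any simple graph of minimal degree at least five. We also describe all smooth potentials with given spectral asymptotics and prove that they form a compact set. For standard coupling on simple graphs of minimal degree at least three, we show that the $L^2$ norm of a smooth potential is a spectral invariant.
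\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_n(q)$ be the Neumann eigenvalues of $-y''+qy$ on $[0,\pi]$. The trace formula of Gelfand and Levitan~\cite{GL} states that, for sufficiently regular $q$,
\begin{equation}\label{eq:GL}
 \sum_{n}\left[\lambda_n(q)-\lambda_n(0)-\frac1\pi\int_0^\pi q\dd x\right]=\frac{q(0)+q(\pi)}4-\frac1{2\pi}\int_0^\pi q\dd x,
\end{equation}
and Dikii~\cite{Di} found similar formulas for all powers of the eigenvalues. These identities show that one spectrum encodes certain boundary values and integrals of the potential. On a segment this information is in general far from complete. Borg's uniqueness theorem~\cite{Bo} uses two spectra, and the potentials with a given Dirichlet spectrum form an unbounded manifold of infinite dimension. Explicit curves of analytic isospectral potentials pass through every analytic potential~\cite{PT}.

Trace formulas on quantum graphs start with~\cite{Ro,KS}, and potentials were included in~\cite{RS,BER}. Freitas and Lipovsk\'y~\cite{FL} extended~\eqref{eq:GL} to graphs with arbitrary edge lengths whose coupling matrix does not have the eigenvalue $-1$. Their right-hand side is a sum of contributions from the individual edges. On the inverse side, one spectrum determines a metric graph with rationally independent lengths~\cite{GS,KN}. For standard coupling it also determines the zero potential~\cite{Da,BKS}. For a general potential which is unknown on the whole graph, the published uniqueness theorems that we know require a Weyl matrix, or a collection of spectra whose size grows with the graph; see~\cite{Be,BW,AK}, the accounts in~\cite{Yu,Ku}, and the recent paper~\cite{CB}.

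The purpose of this paper is to show that, in the setting of~\cite{FL}, the high-energy invariants which underlie the trace formulas are usually complete. A count of parameters suggests the opposite: in a given range of frequencies a potential has twice as many Fourier coefficients as the graph has eigenvalues, just as on a segment. Two other effects overcome this deficit. First, scattering at a vertex of sufficiently high degree reveals the whole Taylor series of the potential on each incident edge. Second, once these series are known, the remaining invariants give a sum rule with a sign, which bounds the high-frequency part of any competing potential.

We need some terminology. A potential on a graph $\Gamma$ with $d$ edges is \emph{smooth}, $q\in C^\infty(\Gamma)$, if each component $q_e$ is real and belongs to $C^\infty([0,\ell_e])$. No matching at the vertices is required. The lengths are \emph{non-resonant} if $\sum_e n_e\ell_e\neq0$ for all non-zero $n\in\{0,\pm1,\pm2\}^d$. For a fixed graph and coupling, we call $q$ and $\tq$ \emph{asymptotically isospectral} if
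\[
 \lambda_n(\tq)-\lambda_n(q)=\bo(n^{-\infty}),
\]
that is, if the difference decreases faster than any power of $n$. Finally, we consider the following condition of Carleman type:
\begin{equation}\label{eq:Car}
 \sum_{N=1}^\infty\frac1{N\nu_N(q_e)}=\infty,\qquad
 \nu_N(q_e):=\max\Big\{1,\ \max_{1\le j\le N}\big(\|q_e^{(j)}\|_\infty/j!\big)^{1/j}\Big\}.
\end{equation}
Our main result is the following.

\begin{thmx}\label{thm:A}
Let the lengths be non-resonant and the coupling non-degenerate, and let $q\in C^\infty(\Gamma)$ satisfy~\eqref{eq:Car} on every edge. If $\tq\in C^\infty(\Gamma)$ is asymptotically isospectral to $q$, then $\tq=q$. The potentials satisfying~\eqref{eq:Car} on every edge form a dense $G_\delta$ subset of $C^\infty(\Gamma)$, which contains all potentials that are real-analytic on each closed edge.
\end{thmx}

Non-degeneracy is an explicit rank condition, stated in Section~\ref{sec:model}. It holds for an open set of full measure of vertex couplings on every simple graph of minimal degree at least five. When $d\ge13$, it also holds for an open set of full measure in the class of all self-adjoint couplings of $d$ edges. If the minimal degree of a simple graph is only assumed to be at least three, the spectra for two generic couplings suffice.

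Nothing beyond smoothness is assumed of $\tq$, so the theorem is not a consequence of analytic continuation. Indeed, analytic potentials form only a meagre part of the set in question. Condition~\eqref{eq:Car} is sharp on the scale of Denjoy--Carleman classes, as we show in Section~\ref{sec:main}.

For arbitrary smooth potentials we can say exactly what the spectral asymptotics determine. Define differential polynomials in $q$ by
\begin{equation}\label{eq:ar}
 a_1=\frac q2,\qquad a_{r+1}=-\frac12\Big(a_r'+\sum_{s=1}^{r-1}a_sa_{r-s}\Big),
\end{equation}
so that $a_2=-q'/4$ and $a_3=(q''-q^2)/8$. Those of odd index are the conserved densities of the Korteweg--de Vries equation.

\begin{thmx}\label{thm:B}
Let the lengths be non-resonant and the coupling non-degenerate. Two smooth potentials are asymptotically isospectral if and only if, on every edge, they have the same Taylor series at both ends and the same integrals $\int_0^{\ell_e}a_{2r+1}\dd x$, $r\ge0$. In this case all the traces $\sum_n[\lambda_n(\tq)^r-\lambda_n(q)^r]$, $r\ge1$, vanish. The set of smooth potentials asymptotically isospectral to a given one is compact in $C^\infty(\Gamma)$.
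\end{thmx}

In particular, the spectrum determines separately each term on the right-hand side of the formula in~\cite{FL}. Standard (Kirchhoff) coupling belongs to the exceptional set of that paper, and for it we obtain a partial result.

\begin{thmx}\label{thm:C}
Let $\Gamma$ be a simple graph of minimal degree at least three, with non-resonant lengths and standard coupling. If $q,\tq\in C^\infty(\Gamma)$ are asymptotically isospectral, then
\[
 \int_0^{\ell_e}\tq_e\dd x=\int_0^{\ell_e}q_e\dd x\quad(e=1,\dots,d),\qquad \int_\Gamma\tq^{\,2}\dd x=\int_\Gamma q^2\dd x.
\]
Moreover, $\tq=q$ in each of the following cases:
\begin{itemize}
\item[(i)] $q$ is constant on each edge;
\item[(ii)] $q$ satisfies~\eqref{eq:Car} on every edge, and $\tq-q$ vanishes to infinite order at the vertices.
\end{itemize}
\end{thmx}

Case (i) is a theorem of Ambarzumian type. In contrast with~\cite{Da,BKS}, it makes no use of the ground state, at the price of assuming smoothness and restricting the graph. We make no claim about competing potentials of finite smoothness.

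The proof of Theorem~\ref{thm:A} has three steps. We first expand the secular function to all orders and separate its frequencies, as is done for the Laplacian in~\cite{GS,KN}. We then recover the Taylor series and the integrals in Theorem~\ref{thm:B} from the resulting formal series. Finally, we show that these data determine a potential satisfying~\eqref{eq:Car} on a single edge. This last step combines the positivity in the Zakharov--Faddeev sum rules~\cite{ZF}, exploited in~\cite{DK}, with optimal truncation of an asymptotic series, as in~\cite{Ne}. For Hill's equation, the transfer of regularity to isospectral potentials and the compactness of isospectral sets are classical~\cite{Tr,MT}.

Section~\ref{sec:model} describes the model and the condition on the coupling. The secular equation is studied in Section~\ref{sec:sec}, and the theorems are proved in Section~\ref{sec:main}. Three auxiliary results are proved in the appendices.

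\section{Description of the model}\label{sec:model}

We refer to~\cite{BK,Ku} for background. The edges are intervals $[0,\ell_e]$, $e=1,\dots,d$, and their ends are numbered $j=1,\dots,2d$. The ends $2e-1$ and $2e$ are the points $0$ and $\ell_e$ of the edge $e$; for these two indices we write $j\in e$. We denote by $q^{[j]}$ the component of $q$ on the edge containing $j$, as a function of the distance from $j$.

The operator acts as $-\mathrm{d}^2/\mathrm{d}x^2+q_e$ on each edge. Let $\Psi,\Psi'\in\mathbb C^{2d}$ collect the values of a function at the ends and its derivatives directed into the edges. A self-adjoint coupling has the form
\begin{equation}\label{eq:coupling}
 A\Psi+B\Psi'=0,\qquad A=U-I,\quad B=i(U+I),
\end{equation}
with $U$ unitary. We may multiply $A$ and $B$ on the left by the same invertible matrix. The coupling is \emph{local} if $U$ is a direct sum of blocks $U_v$ belonging to the vertices. Standard coupling requires continuity at each vertex and the vanishing of the sum of the derivatives there. The eigenvalues $\lambda_1\le\lambda_2\le\dots$ are repeated according to multiplicity, and $\lambda_n\asymp n^2$ for large $n$.

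If $-1\notin\sigma(U)$, we take $B=I$ and $A=H$, where $H=-i(U+I)^{-1}(U-I)$ is Hermitian. We identify vectors $\eta,\xi\in\mathbb R^{2d}$ with diagonal matrices and define a real linear map $L_H:\mathbb R^{4d}\to\mathbb R^{d(d-1)/2}$ by
\begin{equation}\label{eq:L}
 L_H(\eta,\xi)_{ef}=\sum_{j\in e,\ l\in f}\re\Big[H_{lj}\,(\eta H+H\eta-2H\xi H)_{jl}\Big],\qquad e<f.
\end{equation}
The coupling is \emph{non-degenerate} if $-1\notin\sigma(U)$ and $L_H$ is injective. A pair of couplings $H,H'$ is non-degenerate if $\ker L_H\cap\ker L_{H'}=\{0\}$. The following is proved in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:generic}
Non-degeneracy holds on an open set of full Haar measure in each of the following classes:
\begin{itemize}
\item[(i)] local couplings on a simple graph of minimal degree at least five;
\item[(ii)] all couplings $U\in\mathrm U(2d)$, provided $d\ge13$;
\item[(iii)] pairs of local couplings on a simple graph of minimal degree at least three.
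\end{itemize}
\end{proposition}

Throughout the paper, a tilde marks the objects associated with $\tq$.

\section{The secular equation}\label{sec:sec}

Consider first one edge $[0,\ell]$ with a smooth potential $q$. Let $c$ and $s$ solve $-y''+qy=k^2y$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Unless an argument is shown, $c,s,c',s'$ denote the values at $x=\ell$. The transfer matrix is
\[
 T=\begin{pmatrix}c&s\\c'&s'\end{pmatrix},\qquad\det T=1.
\]

By~\eqref{eq:ar}, the formal series $m(x,k)=ik+\sum_{r\ge1}a_r(x)(ik)^{-r}$ solves the Riccati equation $m'+m^2=q-k^2$. Write $m=b+ip$, where
\begin{equation}\label{eq:bp}
 b=\frac{q'}{4k^2}+\dots,\qquad p=k-\frac q{2k}+\frac{q''-q^2}{8k^3}+\dots
\end{equation}
have real coefficients and are, respectively, even and odd in $k$. The Riccati equation gives $p'=-2bp$. We put
\[
 \theta=\int_0^\ell p\dd x=k\ell+\sum_{r\ge0}\frac{(-1)^{r+1}}{k^{2r+1}}\int_0^\ell a_{2r+1}\dd x.
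\]
Each $a_r$ is a non-zero multiple of $q^{(r-1)}$ plus a polynomial in lower derivatives. Thus $m(0,k)$ and the Taylor series of $q$ at $0$ determine each other. Reversing the edge replaces $b(x)$ and $p(x)$ by $-b(\ell-x)$ and $p(\ell-x)$.

The next lemma gives a quantitative version of the classical expansions~\cite[Section 1.4]{Ma}. It is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:wkb}
Put $R_N=4(1+\|q\|_\infty)N\nu_N(q)$.

{\rm(a)} For every $N\ge1$ there is a function $m_N(x,k)$ such that $m_N-ik$ is a polynomial in $1/(ik)$ with real smooth coefficients, and the following holds. Let $w(x)=\exp\int_0^xm_N$, and let $y$ solve $-y''+qy=k^2y$ with the same initial data as $w$. For complex $k$ with $|k|\ge R_N$,
\[
 |m_N-ik|\le\frac C{|k|},\qquad
 |k|\,|y(\ell)-w(\ell)|+|y'(\ell)-w'(\ell)|\le C\Big(\frac{R_N}{|k|}\Big)^{N}\ee^{\ell|\im k|},
\]
where $C$ depends only on $\ell$ and $\|q\|_\infty$.

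{\rm(b)} Put $m_0^\pm=b(0)\pm ip(0)$, $m_1^\pm=-b(\ell)\pm ip(\ell)$ and $\sigma^\pm=\mp\ee^{\mp i\theta}\big/\big(2i\sqrt{p(0)p(\ell)}\big)$. Then
\[
 s\sim\sum_\pm\sigma^\pm,\qquad c\sim-\sum_\pm\sigma^\pm m_0^\pm,\qquad
 s'\sim-\sum_\pm\sigma^\pm m_1^\pm,\qquad c'\sim\sum_\pm\sigma^\pm m_0^\pm m_1^\pm.
\]
Here each summand is $\ee^{\mp ik\ell}$ times a formal Laurent series in $1/k$. Truncating these series after $k^{-M}$ leaves an error $\bo(|k|^{-M-1}\ee^{\ell|\im k|})$ as $|k|\to\infty$ in $\mathbb C$.
\end{lemma}

We return to the graph. Let $b_j$ and $p_j$ be the series $b(0)$ and $p(0)$ for the potential $q^{[j]}$, and let $\theta_e,\sigma_e^\pm$ be the series of the edge $e$. The secular function is
\[
 \varphi(k)=\det(AM_1+BM_2),\qquad
 M_1=\bigoplus_e\begin{pmatrix}1&0\\c_e&s_e\end{pmatrix},\quad
 M_2=\bigoplus_e\begin{pmatrix}0&1\\-c_e'&-s_e'\end{pmatrix}.
\]
It is an entire function of $\lambda=k^2$ of order at most $1/2$. Its zeros in $\lambda$ are the eigenvalues, with their multiplicities. For $\eps\in\{\pm1\}^d$ and $j\in e$, we write $\eps_j$ for the sign attached to the edge $e$.

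\begin{lemma}\label{lem:sec}
There are formal Laurent series $\Phi_\eps$ in $1/k$ such that, uniformly in horizontal strips,
\[
 \varphi(k)\sim\sum_{\eps\in\{0,\pm1\}^d}\ee^{-ik\,\eps\cdot\ell}\,\Phi_\eps(k),\qquad\ell=(\ell_1,\dots,\ell_d).
\]
For $\eps\in\{\pm1\}^d$ we have
\begin{equation}\label{eq:Phi}
 \ee^{-ik\,\eps\cdot\ell}\,\Phi_\eps=\Big(\prod_e\sigma_e^{\eps_e}\Big)\det(A+BZ_\eps),\qquad Z_\eps=\diag(b_j+i\eps_jp_j).
\end{equation}
\end{lemma}

\begin{proof}
Fix an edge. Let $v_0,v_1$ be the columns of $A$ belonging to its two ends, and let $v_0',v_1'$ be the corresponding columns of $B$. The determinant $\varphi$ depends linearly on the exterior product of the two columns of $AM_1+BM_2$ belonging to this edge. Since $\det T=1$, this product equals
\[
 s\,v_0\wedge v_1-s'\,v_0\wedge v_1'+c\,v_1\wedge v_0'+c'\,v_0'\wedge v_1'+v_0\wedge v_0'-v_1\wedge v_1'.
\]
By Lemma~\ref{lem:wkb}(b), it has the expansion
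\[
 \sum_\pm\sigma^\pm\,(v_0+m_0^\pm v_0')\wedge(v_1+m_1^\pm v_1')+v_0\wedge v_0'-v_1\wedge v_1'.
\]
Multiplying these expansions over all edges proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rho}
Let the lengths be non-resonant, and let $q,\tq\in C^\infty(\Gamma)$ be asymptotically isospectral for some self-adjoint coupling. Then $\tilde\Phi_\eps=\rho\,\Phi_\eps$ for all $\eps$, where
\[
 \rho=C\exp\Big(-\sum_{r\ge1}\frac{\tau_r}{r\,k^{2r}}\Big),\qquad\tau_r=\sum_n\big(\tilde\lambda_n^r-\lambda_n^r\big),
\]
and $C$ is a non-zero constant.
\end{lemma}

\begin{proof}
By Hadamard's theorem, $\tilde\varphi/\varphi=C\prod_n(\lambda-\tilde\lambda_n)/(\lambda-\lambda_n)$. Let $k=t+i$ with $t\to+\infty$, so that $|\lambda-\lambda_n|\ge2t$. The factors with $|\lambda_n|\ge|\lambda|/2$ have $n\ge\mathrm{const}\cdot t$, and their product is $1+\bo(t^{-\infty})$. The logarithm of each remaining factor is
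\[
 -\sum_{r=1}^M\frac{\tilde\lambda_n^r-\lambda_n^r}{r\lambda^r}+\bo\bigg(\frac{|\tilde\lambda_n-\lambda_n|\,n^{2M}}{|\lambda|^{M+1}}\bigg).
\]
Summing over $n$ gives $\tilde\varphi/\varphi\sim\rho$. Hence the expansion $\sum_\eps\ee^{-ik\,\eps\cdot\ell}(\tilde\Phi_\eps-\rho\Phi_\eps)$ represents the zero function on this ray.

Suppose that some of the series $\tilde\Phi_\eps-\rho\Phi_\eps$ are non-zero. Dividing by the highest power of $k$ present in them, we obtain a trigonometric polynomial in $t$ which tends to zero and has a non-zero coefficient. This is impossible, because non-resonance makes the frequencies $\eps\cdot\ell$ distinct.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin by recovering the data of the individual edges.

\begin{proposition}\label{prop:recover}
Let the lengths be non-resonant, and let $q,\tq\in C^\infty(\Gamma)$ be asymptotically isospectral for a non-degenerate coupling, or for both members of a non-degenerate pair. Then $\tilde b_j=b_j$ and $\tilde p_j=p_j$ for all $j$, $\tilde\theta_e=\theta_e$ for all $e$, and $\rho=1$.
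\end{proposition}

\begin{proof}
Let $\eps\in\{\pm1\}^d$ and $E=\diag(\eps_j)$. We have $Z_\eps^{-1}=X-iEY$, where $X$ and $Y$ are diagonal with entries
\[
 x_j=\frac{b_j}{b_j^2+p_j^2},\qquad y_j=\frac{p_j}{b_j^2+p_j^2}=\frac{1+\eta_j}k.
\]
By~\eqref{eq:bp}, $x_j$ and $\eta_j$ are real power series in $k^{-2}$ without constant term. They do not depend on the coupling. With $G=H(I+XH)^{-1}$,
\begin{equation}\label{eq:factor}
 \det(H+Z_\eps)=\det Z_\eps\,\det(I+XH)\,\det(I-iEYG).
\end{equation}
In particular, the leading monomial of $\Phi_\eps$ is non-zero and independent of $q$. Let $\Lambda_\eps$ be the formal logarithm of $\Phi_\eps$ divided by this monomial. For $e<f$ put
\[
 \Omega_{ef}=2^{-d}\sum_{\eps\in\{\pm1\}^d}\eps_e\eps_f\Lambda_\eps.
\]
By Lemma~\ref{lem:rho}, $\tilde\Lambda_\eps-\Lambda_\eps$ does not depend on $\eps$. Therefore $\tilde\Omega_{ef}=\Omega_{ef}$.

A factor of $\Phi_\eps$ which depends on the sign of at most one edge does not contribute to $\Omega_{ef}$. By~\eqref{eq:Phi} and~\eqref{eq:factor}, the only contribution comes from
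\[
 \log\det(I-iEYG)=-\sum_{r\ge1}\frac{i^r}r\operatorname{tr}(EYG)^r.
\]
The terms with odd $r$ change sign with $\eps$ and drop out. Computing the term $r=2$, we find
\begin{equation}\label{eq:Omega}
 k^2\Omega_{ef}=\sum_{j\in e,\ l\in f}(1+\eta_j)(1+\eta_l)G_{jl}G_{lj}+k^{-2}F_{ef}(k^{-2},\eta,x),
\end{equation}
where $F_{ef}$ is a formal power series whose coefficients depend only on $H$. Since $G=H-HXH+\dots$, the part of the sum in~\eqref{eq:Omega} which is linear in $(\eta,x)$ equals $L_H(\eta,x)_{ef}$.

Suppose that $(\tilde\eta,\tilde x)\ne(\eta,x)$, and let $k^{-2r}(\eta^*,\xi^*)$ be the first non-zero term of the difference. Subtract the identities~\eqref{eq:Omega} for the two potentials. The nonlinear terms and the terms $k^{-2}F_{ef}$ contribute $\bo(k^{-2r-2})$, and so $L_H(\eta^*,\xi^*)=0$. For a pair of couplings the same holds for $H'$. This contradicts non-degeneracy. As $x_j-iy_j=(b_j+ip_j)^{-1}$, we conclude that $\tilde b_j=b_j$ and $\tilde p_j=p_j$.

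Formula~\eqref{eq:Phi} now gives $\exp\big(-i\sum_e\eps_e(\tilde\theta_e-\theta_e)\big)=\rho$ for every $\eps\in\{\pm1\}^d$. Changing one sign shows that $\tilde\theta_e=\theta_e$, and then $\rho=1$.
\end{proof}

The central step is the following rigidity statement on an interval.

\begin{proposition}\label{prop:rigid}
Let $q,\tq\in C^\infty([0,\ell])$ be real. Suppose that they have the same Taylor series at $0$ and at $\ell$, and that $\tilde\theta=\theta$. If $q$ satisfies~\eqref{eq:Car}, then $\tq=q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wkb}(b), the two transfer matrices have the same expansion, so
\begin{equation}\label{eq:flat}
 \tilde T-T=\bo\big(|k|^{-\infty}\ee^{\ell|\im k|}\big).
\end{equation}
We shall make this decay quantitative. Let $N$ be large, and let $R=R_N$ and $m_N$ be given by Lemma~\ref{lem:wkb}(a) \emph{for the potential $q$}. Constants denoted by $C$ may depend on $q$ and $\tq$, but not on $N$. Note that $R\ge N$.

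\smallskip
\emph{Step 1: a basis adapted to $q$.} On the region $\mathcal D=\{\im k\ge0,\ |k|\ge R\}$ put
\[
 V(x)=\begin{pmatrix}1&1\\m_N(x,k)&m_N(x,-k)\end{pmatrix},\qquad
 W=V(\ell)^{-1}TV(0),\qquad\tilde W=V(\ell)^{-1}\tilde TV(0).
\]
The same $V$ is used for both potentials. With $K=\diag(1,k)$, the usual Volterra estimates for $c$ and $s$ and Lemma~\ref{lem:wkb}(a) give
\begin{equation}\label{eq:crude}
 K^{-1}TK=\begin{pmatrix}\cos k\ell&\sin k\ell\\-\sin k\ell&\cos k\ell\end{pmatrix}+\bo\Big(\frac{\ee^{\ell\im k}}{|k|}\Big),\qquad
 K^{-1}V=\begin{pmatrix}1&1\\i&-i\end{pmatrix}+\bo(|k|^{-2}),
\end{equation}
uniformly in $N$. The first estimate also holds for $\tilde T$. Hence both $W$ and $\tilde W$ are equal to
\[
 \diag(\ee^{ik\ell},\ee^{-ik\ell})+\bo(\ee^{\ell\im k}/|k|).
\]
Write $\alpha=W_{22}$ and $\beta=W_{21}$, and define $\tilde\alpha,\tilde\beta$ likewise. For large $N$, the principal logarithm
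\[
 g=\log(\tilde\alpha/\alpha)
\]
is holomorphic near $\mathcal D$, and $|g|\le1$ on $\mathcal D$. For each fixed $N$, estimate~\eqref{eq:flat} gives $g=\bo(|k|^{-\infty})$ in $\mathcal D$.

Now let $k$ be real. The columns of $V$ are complex conjugates of each other and $T$ is real, so $W_{11}=\bar\alpha$ and $W_{12}=\bar\beta$. The same is true of $\tilde W$. Taking determinants, we get
\[
 |\alpha|^2-|\beta|^2=|\tilde\alpha|^2-|\tilde\beta|^2=\frac{\im m_N(0,k)}{\im m_N(\ell,k)}.
\]
For large $N$ the right-hand side lies in $[1/2,2]$, and $|\beta|,|\tilde\beta|\le1$. It follows that
\begin{equation}\label{eq:sign}
 \tfrac16|\tilde\beta|^2-|\beta|^2\le\re g\le|\tilde\beta|^2.
\end{equation}
The solution $y$ in Lemma~\ref{lem:wkb}(a) satisfies
\[
 m_N(\ell,k)y(\ell)-y'(\ell)=\beta\,\big[m_N(\ell,k)-m_N(\ell,-k)\big].
\]
Since $w'=m_Nw$, that lemma yields
\begin{equation}\label{eq:beta}
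 |\beta|\le\frac C{|k|}\Big(\frac R{|k|}\Big)^N.
\end{equation}

\smallskip
\emph{Step 2: the sum rule.} For a function $u$ on the real part of $\partial\mathcal D$, write
\[
 \langle u\rangle=\int_{k\in\mathbb R,\ |k|\ge R}(k/R)^{2N}u(k)\dd k.
\]
Apply Cauchy's theorem in $\mathcal D$ to $(k/R)^{2N}g$ and to $(k/R)^{2N}g^2$. There is no contribution from infinity, and both functions are bounded by $1$ on the semicircle $|k|=R$. Therefore
\begin{equation}\label{eq:sumrule}
 |\langle g\rangle|\le\pi R,\qquad|\langle g^2\rangle|\le\pi R.
\end{equation}
By~\eqref{eq:beta}, $\langle|\beta|^2\rangle\le C$. The first inequalities in~\eqref{eq:sign} and~\eqref{eq:sumrule} then give $\langle|\tilde\beta|^2\rangle\le CR$. Using~\eqref{eq:sign} again, together with $|g|\le1$, we obtain
\[
 \langle(\re g)^2\rangle\le\langle|\re g|\rangle\le CR.
\]
Since $\re(g^2)=(\re g)^2-(\im g)^2$, the second inequality in~\eqref{eq:sumrule} gives $\langle(\im g)^2\rangle\le CR$. On the real axis we have $\|\tilde W-W\|\le C(|g|+|\beta|+|\tilde\beta|)$. In view of~\eqref{eq:crude}, we have proved that
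\begin{equation}\label{eq:Tdiff}
 \big\langle\|K^{-1}(\tilde T-T)K\|^2\big\rangle\le CR.
\end{equation}

\smallskip
\emph{Step 3: quasi-analyticity.} Let $h(k)$ be either $\tilde c-c$ or $k(\tilde s-s)$. This function does not depend on $N$. It is entire of exponential type at most $\ell$, and it decreases rapidly on $\mathbb R$ by~\eqref{eq:flat}. By the Paley--Wiener theorem, it is the Fourier transform of a smooth function $u$ supported in $[-\ell,\ell]$. Estimate~\eqref{eq:Tdiff}, and the boundedness of $h$ on $[-R,R]$, give
\[
 \int_{\mathbb R}k^{2N}|h(k)|^2\dd k\le CR_N^{2N+1}.
\]
Hence, for all large $N$,
\[
 \|u^{(N-1)}\|_\infty\le C\|u^{(N)}\|_2\le M_{N-1}:=CR_N^{N+1/2}.
\]
By~\eqref{eq:Car}, $\sum1/R_N=\infty$. This sum remains divergent when restricted to the indices with $R_N\le N^2$, and for these indices $M_{N-1}^{1/(N-1)}\le CR_N$. Consequently
\[
 \sum_j\Big(\inf_{l\ge j}M_l^{1/l}\Big)^{-1}=\infty.
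\]
Under this condition the Denjoy--Carleman theorem~\cite[Theorem 1.3.8]{Ho} states that a compactly supported function with $\|u^{(j)}\|_\infty\le M_j$ vanishes identically.

Thus $\tilde c=c$ and $\tilde s=s$. The two potentials therefore have the same Dirichlet spectrum and the same Neumann--Dirichlet spectrum. These two spectra determine the potential, by the theorem of Borg and Marchenko~\cite{Bo,Ma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:recover}, the hypotheses of Proposition~\ref{prop:rigid} hold on every edge. Hence $\tq=q$. The same proof applies to the two spectra of a non-degenerate pair of couplings.

Each $\nu_N(q_e)$ is a continuous function on $C^\infty(\Gamma)$. So, for each integer $M$, the potentials for which the series in~\eqref{eq:Car} exceeds $M$ on every edge form an open set. The set defined by~\eqref{eq:Car} is the intersection of these sets. If $q_e$ is real-analytic on $[0,\ell_e]$, then $\nu_N(q_e)$ is bounded and~\eqref{eq:Car} holds. Polynomials are dense in $C^\infty([0,\ell_e])$, so the intersection is dense.
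\end{proof}

For the converse direction in Theorem~\ref{thm:B} we use the following lemma, proved in Appendix~\ref{app:C}.

\begin{lemma}\label{lem:converse}
Let $-1\notin\sigma(U)$. If two smooth potentials have the same Taylor series at all ends and the same series $\theta_e$, then they are asymptotically isospectral.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The equivalence follows from Proposition~\ref{prop:recover} and Lemma~\ref{lem:converse}. The traces vanish because $\rho=1$.

The equivalence shows that the potentials asymptotically isospectral to $q$ form a closed subset of $C^\infty(\Gamma)$. Let $\tq$ belong to this set, and fix a real extension $Q\in C_c^\infty(\mathbb R)$ of $q_e$. Replacing $Q$ by $\tq_e$ on $[0,\ell_e]$ gives a function $\tilde Q\in C_c^\infty(\mathbb R)$ with the same integrals $\int_{\mathbb R}a_{2r+3}\dd x$, $r\ge0$. These are the Korteweg--de Vries integrals, and bounds on the first $r+1$ of them imply a bound on the $H^r(\mathbb R)$ norm~\cite{BS,La}. The set is therefore bounded in every $C^r$ norm, and it is compact by the Arzel\`a--Ascoli theorem.
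\end{proof}

We can now justify the claim of sharpness. Consider the class of potentials satisfying $\|q_e^{(j)}\|_\infty\le C^{j+1}M_j$ for some $C$, where $(M_j/j!)^{1/j}$ is non-decreasing. If $\sum M_j^{-1/j}=\infty$, then every member satisfies~\eqref{eq:Car}, because $N\nu_N\le C'M_N^{1/N}$. If the sum converges, the Denjoy--Carleman theorem provides a non-zero member supported in the interior of one edge. By Lemma~\ref{lem:converse}, its small translates along this edge are asymptotically isospectral to it. Thus the conclusion of Theorem~\ref{thm:A} holds for all members of the class exactly when the class is quasi-analytic.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $j\sim v$ if the end $j$ lies at the vertex $v$, and let $d_v$ be the degree of $v$. For standard coupling, up to a constant factor,
\[
 \det(A+BZ_\eps)=\prod_v\sum_{j\sim v}(b_j+i\eps_jp_j).
\]
For $j\sim v$, define the formal series
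\[
 t_j=\frac{2ip_j}{\sum_{l\sim v}(b_l+ip_l)}=\frac2{d_v}+\dots,\qquad z_j=\frac{t_j}{1-t_j}=\frac2{d_v-2}+\dots.
\]
Let $\Phi_+$ be the series $\Phi_\eps$ with all signs positive. Let $\Phi_{(e)}$ and $\Phi_{(ef)}$ be those in which only the indicated signs are negative. Suppose that $e$ and $f$ meet at $v$ through the ends $j$ and $l$. Their other endpoints are distinct, because the graph is simple. So~\eqref{eq:Phi} gives
\[
 \frac{\Phi_{(ef)}\Phi_+}{\Phi_{(e)}\Phi_{(f)}}=\frac{1-t_j-t_l}{(1-t_j)(1-t_l)}=1-z_jz_l.
\]
By Lemma~\ref{lem:rho}, these products $z_jz_l$ are the same for $q$ and $\tq$. Since $d_v\ge3$, they determine each $z_j^2$. The constant term of $z_j$ is positive, and hence $\tilde z_j=z_j$ and $\tilde t_j=t_j$. Next,
\[
 \Phi_{(e)}/\Phi_+=-\ee^{2i(\theta_e-k\ell_e)}(1-t_{2e-1})(1-t_{2e}),
\]
which shows that $\tilde\theta_e=\theta_e$. By~\eqref{eq:bp}, the two potentials therefore give the same values to
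\begin{equation}\label{eq:inv}
 \int_0^{\ell_e}q_e\dd x\qquad\text{and}\qquad\int_0^{\ell_e}q_e^2\dd x+\sum_{j\in e}(q^{[j]})'(0).
\end{equation}
On the other hand,
\[
 \frac2{\sum_{j\sim v}t_j}=1-i\,\frac{\sum_{j\sim v}b_j}{\sum_{j\sim v}p_j}=1-\frac i{4d_vk^3}\sum_{j\sim v}(q^{[j]})'(0)+\dots.
\]
Thus $\sum_{j\sim v}(q^{[j]})'(0)$ is also the same for both potentials. Summing the second expression in~\eqref{eq:inv} over the edges, we obtain $\int_\Gamma\tq^{\,2}=\int_\Gamma q^2$.

In case (i), the equality of the edge integrals gives $\int_\Gamma q\tq=\int_\Gamma q^2$, and so $\int_\Gamma(\tq-q)^2=0$. In case (ii), Proposition~\ref{prop:rigid} applies on every edge.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:wkb}}\label{app:A}

Put $Q=1+\|q\|_\infty$, $r=1/(2\nu_N)$ and $R=R_N$, so that $N/r\le R/2$ and $R\ge4Q$. In this appendix we use the norms
\[
 \|u\|_n=\sum_{j=0}^n\frac{r^j}{j!}\|u^{(j)}\|_\infty.
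\]
They satisfy $\|uv\|_n\le\|u\|_n\|v\|_n$, $\|u'\|_{n-1}\le(n/r)\|u\|_n$ and $\|q\|_N\le Q$. Define
\[
 \mu_0=0,\qquad\mu_{n+1}=\frac{q-\mu_n'-\mu_n^2}{2ik},\qquad m_N=ik+\mu_N.
\]
Each $\mu_n$ is a polynomial in $1/(ik)$ with real coefficients. It agrees with the formal series $m-ik$ through the order $k^{-n}$.

Let $|k|\ge R$. We claim that $\|\mu_n\|_{N-n+1}\le Q/|k|$ for $1\le n\le N+1$. This is clear for $n=1$, and the inductive step is
\[
 \|\mu_{n+1}\|_{N-n}\le\frac1{2|k|}\Big(Q+\frac R2\,\frac Q{|k|}+\frac{Q^2}{|k|^2}\Big)\le\frac Q{|k|}.
\]
In particular $|m_N-ik|\le Q/|k|$. Similarly, for $1\le n\le N$,
\[
 \|\mu_{n+1}-\mu_n\|_{N-n}\le\frac1{2|k|}\Big(\frac R2+\frac{2Q}{|k|}\Big)\|\mu_n-\mu_{n-1}\|_{N-n+1}\le\frac R{|k|}\,\|\mu_n-\mu_{n-1}\|_{N-n+1}.
\]
The error in the Riccati equation is
\[
 E_N=m_N'+m_N^2+k^2-q=2ik(\mu_N-\mu_{N+1}).
\]
Since $\|\mu_1\|_N\le Q/(2|k|)$, it satisfies $|E_N|\le Q(R/|k|)^N$.

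We have $w''=(q-k^2+E_N)w$ and $|w(x)|\le C\ee^{x|\im k|}$. By variation of constants,
\[
 w(x)-y(x)=\int_0^xS(x,t)E_N(t)w(t)\dd t,
\]
where $S(\cdot,t)$ solves the equation for $y$ with $S(t,t)=0$ and $\partial_xS(t,t)=1$. The Volterra estimate $|kS|+|\partial_xS|\le C\ee^{(x-t)|\im k|}$ now proves (a).

For (b), let $y^\pm$ be the solutions from (a) corresponding to $\pm k$. Then
\[
 s=\frac{y^+-y^-}{m_N(0,k)-m_N(0,-k)},\qquad
 c=\frac{m_N(0,k)\,y^--m_N(0,-k)\,y^+}{m_N(0,k)-m_N(0,-k)}.
\]
We insert the estimates from (a), with $N$ as large as needed. The stated expansions follow from the formal identity
\[
 \exp\int_0^\ell m(x,\pm k)\dd x=\sqrt{p(0)/p(\ell)}\;\ee^{\pm i\theta},
\]
which is a consequence of $p'=-2bp$.\qed

\section{Proof of Proposition~\ref{prop:generic}}\label{app:B}

Non-degeneracy means that a polynomial in the real and imaginary parts of the matrix entries does not vanish, namely the sum of the squares of the maximal minors of the linear system. The Cayley transform maps the Hermitian matrices diffeomorphically onto an open set of full measure in the unitary group. It is therefore enough to give one example in each case.

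Let $\mathcal P$ be a set of pairs of ends of different edges, containing at most one pair for each pair of edges. Let $H^0$ and $H^1$ be Hermitian matrices with zero diagonal, whose supports partition $\mathcal P$. Put $D=\eta H^0+H^0\eta-2H^0\xi H^0$. If the system
\begin{equation}\label{eq:limit}
 \re\big[(H^0+H^1)_{lj}D_{jl}\big]=0,\qquad\{j,l\}\in\mathcal P,
\end{equation}
has only the solution $\eta=\xi=0$, then $H^0+tH^1$ is non-degenerate for small $t\ne0$. Indeed, divide by $t$ those rows of $L_{H^0+tH^1}$ which correspond to the support of $H^1$. As $t\to0$, the non-zero rows converge to those of~\eqref{eq:limit}.

We regard $H^0$ as the adjacency matrix of a weighted graph $\mathcal K$ on the set of ends. Unless stated otherwise, the non-zero entries of $H^0$ and $H^1$ are equal to $1$. Two observations will be used.
\begin{itemize}
\item If $\{j,l\}\in\mathcal P$ is a non-adjacent pair with exactly one common neighbour $c$, its equation reads $\xi_c=0$.
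\item Once $\xi=0$, the adjacent pairs give $\eta_j+\eta_l=0$. This forces $\eta=0$ on every component of $\mathcal K$ which contains an odd cycle.
\end{itemize}

(i) As $\Gamma$ is simple, we may take for $\mathcal P$ all pairs of ends at a common vertex. The system then splits over the vertices. Consider a vertex of degree $n$.

For $n=5$, let $\mathcal K$ be a pentagon. For $n\ge7$, take a pentagon and join two of its non-adjacent points by a path through the remaining $n-5$ points. In both cases $\mathcal K$ is connected, contains an odd cycle, and has girth five and minimal degree two. Each point is thus the only common neighbour of a non-adjacent pair, and the two observations apply.

For $n=6$, let $\mathcal K$ be the prism with triangles $u_1u_2u_3$ and $v_1v_2v_3$ and rungs $u_av_a$. Give the second triangle weights $\pm i$. For $a\ne b$ we have $D_{u_av_b}=-2(\xi_{u_b}\pm i\xi_{v_a})$. Let $H^1$ be $1$ on the pairs $\{u_a,v_{a+1}\}$ and $\pm i$ on the pairs $\{u_{a+1},v_a\}$, with indices taken modulo three. These six equations give $\xi=0$, and then $\eta=0$.

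(ii) Label the edges by $a\in\mathbb Z/d\mathbb Z$ and their ends by $(a,0)$ and $(a,1)$. Let the adjacent pairs of $\mathcal K$ be
\[
 \{(a,0),(a+1,0)\},\qquad\{(a,1),(a+3,1)\},\qquad\{(a,0),(a+5,1)\},
\]
together with the single pair $\{(0,0),(4,0)\}$. Let $H^1$ be supported on the pairs
\[
 \{(a-1,0),(a+1,0)\},\qquad\{(a-3,1),(a+3,1)\}.
\]
The residues $\pm1,\dots,\pm6$ are distinct when $d\ge13$, so $\mathcal P$ has the required property. The last two pairs have the unique common neighbours $(a,0)$ and $(a,1)$, respectively. The graph $\mathcal K$ is connected and contains a pentagon, so the two observations apply again.

(iii) At a vertex of degree $n\ge3$, let the block of $H$ have zero diagonal and all other entries equal to $1$. Put $H'=2H$. The equations $L_H(\eta,\xi)=L_{H'}(\eta,\xi)=0$ give
\[
 \eta_j+\eta_l=0,\qquad\sum_{c\ne j,l}\xi_c=0
\]
for all $j\ne l$ at this vertex, the sum being over its other ends. Since $n\ge3$, it follows that $\eta=\xi=0$.\qed

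\section{Proof of Lemma~\ref{lem:converse}}\label{app:C}

Let $L=\sum_e\ell_e$. Both secular functions have the form
\begin{equation}\label{eq:lead}
 \prod_e(-k\sin k\ell_e)+\bo\big(|k|^{d-1}\ee^{L|\im k|}\big).
\end{equation}
For sufficiently small $\delta>0$ we can choose, for each $j\in\mathbb N$, a number $N_j\in[j,j+\frac12]$ such that $|\sin N_j\ell_e|\ge\delta$ for all $e$. On the boundary of the square with corners $\pm N_j\pm iN_j$, each $|\sin k\ell_e|$ is bounded below by a constant times $\ee^{\ell_e|\im k|}$. As in~\cite[Theorem 4.1]{FL}, Rouch\'e's theorem shows that, for large $j$, both functions have as many zeros in this square as the product in~\eqref{eq:lead}. The square roots of the eigenvalues which lie in $(N_j,N_{j+1})$ therefore carry the same indices for both potentials. Their number is at most some constant $J$ independent of $j$.

Let $C_j$ be the boundary of the rectangle with corners $N_j\pm i$ and $N_{j+1}\pm i$. On $C_j$ we have $|\varphi|\ge\mathrm{const}\cdot j^d$ by~\eqref{eq:lead}, and $\tilde\varphi-\varphi=\bo(j^{-\infty})$ by Lemma~\ref{lem:wkb}(b). Put $k_n=\sqrt{\lambda_n}$ and sum over the zeros inside $C_j$. For $1\le r\le J$,
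\[
 \sum_n\big[(\tilde k_n-N_j)^r-(k_n-N_j)^r\big]=-\frac r{2\pi i}\oint_{C_j}(k-N_j)^{r-1}\log\frac{\tilde\varphi}{\varphi}\dd k=\bo(j^{-\infty}).
\]
By Newton's identities, the monic polynomials with roots $k_n-N_j$ and $\tilde k_n-N_j$ have coefficients which differ by $\bo(j^{-\infty})$. These roots are real and bounded, so in increasing order they are H\"older continuous functions of the coefficients, with exponent $1/J$. Hence $\tilde k_n-k_n=\bo(j^{-\infty})$. Since $n\asymp j$, the lemma follows.\qed

\end{document}
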